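\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\uk}{\underline{k}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lar}{\longrightarrow}

\title[Planar quasi--invariants and Cramer's rule]{Rank one Cohen--Macaulay modules over planar quasi--invariants and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

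\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Burban and Zheglov which classifies the Cohen--Macaulay modules of rank one over an algebra of planar quasi--invariants. The category of triples and the matrix problem of the original proof are replaced by Cramer's rule for a $2\times 2$ system and a dimension count. The same two tools give the divisor class group, the Picard group, and the spectral module of a planar rational Calogero--Moser system.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Our method is already visible on a cuspidal curve. The algebra $\CC[t^2,t^{2m+1}]$ is a quadratic order over $\CC[t^2]$. For $f,g\in\CC[t]$, consider the determinant $[f,g]:=f(t)g(-t)-f(-t)g(t)$. Any three polynomials are related by Cramer's rule:
$$
[w,g]\,f=[f,g]\,w+[w,f]\,g.
$$
Suppose that a submodule $M\subseteq\CC[t]$ contains an element $g$ with $g(0)\neq0$. Choose $w\in M$ such that $[w,g]$ has the least possible order at $0$. Then Cramer's rule shows that $g$ and $w$ generate $M$ near the cusp. We shall see that in dimension two it suffices to make this observation once for each singular line.

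\smallskip
A \emph{weighted line arrangement} $(\Pi,\um)$ consists of a finite set $\Pi\subset\CC$ of angles, distinct modulo $\pi\ZZ$, and multiplicities $\mu_\alpha\in\NN_0$ for $\alpha\in\Pi$. Put $R:=\CC[z_1,z_2]$ and $l_\alpha:=-\sin(\alpha)z_1+\cos(\alpha)z_2$. Let $s_\alpha$ be the automorphism of $R$ induced by the orthogonal reflection in the line $l_\alpha=0$. The \emph{algebra of planar quasi--invariants} is
$$
A=A(\Pi,\um):=\bigl\{f\in R \;\big|\; f\equiv s_\alpha(f) \bmod l_\alpha^{2\mu_\alpha+1}\ \text{ for all }\alpha\in\Pi\bigr\}.
$$
Such algebras appeared in the work of Chalykh and Veselov \cite{CV} as rings of quantum integrals of Calogero--Moser operators. For Coxeter arrangements with invariant multiplicities they are Gorenstein \cite{FV,EG}, and in the plane they are always Cohen--Macaulay \cite{Johnston,BZ}. Motivated by a question of Feigin and Johnston \cite{FJ} on spectral modules, Burban and Zheglov \cite{BZ} classified all (maximal) Cohen--Macaulay $A$--modules of rank one.

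Theirs is the only proof of this classification known to us. It rests on the equivalence, due to Burban and Drozd \cite{BD}, between the category of Cohen--Macaulay modules and a category of triples. To apply it, they compute the conductor $I$ of $A\subseteq R$ and the total rings of fractions of $A/I$ and $R/I$, and then solve a matrix problem. None of these steps is needed below. We prove the following results of \cite{BZ}, the first being the main one.

\medskip
\noindent
\textsl{1.~The classification}. Expand $f\in R$ in polar coordinates around the line $l_\alpha=0$, and separate the even and odd parts:
\begin{equation}\label{E:polar}
T_\alpha(f):=f\bigl(\rho\cos(\alpha+\eps),\rho\sin(\alpha+\eps)\bigr)=T^+_\alpha(f)+\eps\,T^-_\alpha(f).
\end{equation}
Here $T^\pm_\alpha(f)\in\CC[\rho][[\sigma]]$ and $\sigma=\eps^2$. A \emph{parameter} is a pair $(\uk,\gamma)$ of families indexed by $\Pi$, where $0\le k_\alpha\le\mu_\alpha$ are integers and $\gamma_\alpha\in\CC(\rho)[\sigma]/(\sigma^{k_\alpha})$. Put
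\begin{equation}\label{E:M}
M(\uk,\gamma):=\bigl\{f\in R\;\big|\;T^-_\alpha(f)\equiv\gamma_\alpha T^+_\alpha(f)\bmod\sigma^{k_\alpha}\ \text{ for all }\alpha\in\Pi\bigr\}.
\end{equation}
\emph{These are Cohen--Macaulay $A$--modules of rank one, and every such module is isomorphic to exactly one of them}; see Theorem \ref{T:main}. In \cite[Theorem 3.7]{BZ}, the same modules are indexed by $\nu_\alpha=\mu_\alpha-k_\alpha$.

\smallskip
\noindent
\textsl{2.~The divisor class group and the Picard group}. The algebra $A$ is Gorenstein in codimension one (Theorem \ref{T:ring}). The module $M(\uk,\gamma)$ is locally free in codimension one exactly when $\uk=\um$. Theorem \ref{T:group} gives the group law on these modules, and Theorem \ref{T:Pic} determines the projective ones. These are \cite[Theorems 2.22, 3.2, 3.17 and Corollary 3.8]{BZ}.

\smallskip
\noindent
\textsl{3.~The spectral module}. For a Baker--Akhiezer arrangement, the spectral module of the Calogero--Moser system shifted by $\xi\in\CC^2$ is the projective module of all $f\in R$ such that $\exp(-\xi_1z_1-\xi_2z_2)f$ is quasi--invariant; see Theorem \ref{T:spectral}. We only require that $\xi$ lie on none of the lines. In \cite[Theorem 4.14]{BZ} it is also assumed to be non--isotropic and orthogonal to none of them.

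\medskip
Several ideas below have earlier sources. The observation on the cusp is a form of the classical description of the ideals of a quadratic order; compare \cite[Section 7]{Bass}. The expansions (\ref{E:polar}), the multipliers $e_\alpha$ and the argument for Lemma \ref{L:finite} are taken from \cite{BZ}; see also \cite[Lemma 7.3]{BEG}. Hartshorne and Polini \cite{HP} study the rank one modules which are locally free in codimension one on general surfaces, by cohomological methods. As we do, they choose a section which vanishes on no component of the conductor. Proving projectivity by finding a non--vanishing element at each point follows \cite[Proposition 7.6]{BEG}. What is new is the direct global argument of Proposition \ref{P:key}, and the use of the same identity for the spectral module.

Sections \ref{S:ring} and \ref{S:modules} use only textbook commutative algebra. Section \ref{S:spectral} uses in addition the existence of the Calogero--Moser system and of its Baker--Akhiezer function, as does \cite{BZ}. We do not treat the higher--dimensional Sato theory developed in that paper.

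\smallskip
\noindent
\textit{List of notations}. Lines of multiplicity zero impose no condition and carry no parameter, so we assume that all $\mu_\alpha\ge1$. We put $Q:=\CC(z_1,z_2)$, $\mu:=\sum_\alpha\mu_\alpha$ and $\delta:=\prod_\alpha l_\alpha^{\mu_\alpha}$. The exponent of $l_\alpha$ in $f\in R$ is $\ord_\alpha f$, and $R_d$ is the space of forms of degree $d$. For an $A$--submodule $M\subset Q$ and $f\in Q$, we write $(M:f):=\{a\in A\mid af\in M\}$.

\section{Ring--theoretic preliminaries}\label{S:ring}

\subsection{The bracket attached to a line}
Let $u_\alpha:=\cos(\alpha)z_1+\sin(\alpha)z_2$. Then $R=\CC[u_\alpha,l_\alpha]$, and $s_\alpha$ fixes $u_\alpha$ and changes the sign of $l_\alpha$. For $f,g\in R$ put
$$
[f,g]_\alpha:=f\,s_\alpha(g)-s_\alpha(f)\,g.
$$
Expanding both sides, one checks that for all $a,f,g,w\in R$,
\begin{align}
[af,g]_\alpha&=a\,[f,g]_\alpha+[a,1]_\alpha\,s_\alpha(f)\,g,\label{E:Leibniz}\\
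[w,g]_\alpha\,f&=[f,g]_\alpha\,w+[w,f]_\alpha\,g.\label{E:Cramer}
\end{align}
A bracket is an odd polynomial in $l_\alpha$, so its order is odd or infinite. In particular,
\begin{equation}\label{E:deep}
\ord_\alpha f\ge2\mu_\alpha\quad\Longrightarrow\quad\ord_\alpha[f,g]_\alpha\ge2\mu_\alpha+1.
\end{equation}
The algebra $A$ is the intersection of the algebras
$$
A_\alpha:=\bigl\{a\in R\;\big|\;\ord_\alpha[a,1]_\alpha\ge2\mu_\alpha+1\bigr\}=\CC\bigl[u_\alpha,l_\alpha^2,l_\alpha^{2\mu_\alpha+1}\bigr].
$$
To work with one line at a time, we use the homogeneous polynomials
$$
e_\alpha:=\prod_{\beta\ne\alpha}\bigl(l_\beta\,s_\alpha(l_\beta)\bigr)^{2\mu_\beta}\qquad\text{and}\qquad t_{\alpha,k}:=l_\alpha^{2k+1}e_\alpha\quad(k\in\NN_0).
$$
The polynomial $e_\alpha$ is $s_\alpha$--invariant, prime to $l_\alpha$, and divisible by $l_\beta^{2\mu_\beta}$ for $\beta\ne\alpha$. By (\ref{E:deep}),
\begin{equation}\label{E:inA}
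\delta^2R\subseteq A\qquad\text{and}\qquad e_\alpha A_\alpha\subseteq A.
\end{equation}
Finally, $[t_{\alpha,k}\,g,g]_\alpha=2\,t_{\alpha,k}\,g\,s_\alpha(g)$, and therefore
\begin{equation}\label{E:test}
\ord_\alpha[t_{\alpha,k}\,g,g]_\alpha=2k+1\qquad\text{if }l_\alpha\nmid g.
\end{equation}

\begin{lemma}\label{L:finite}
The algebra $A$ is finitely generated, of dimension two, with field of fractions $Q$. The $A$--module $R$ is finitely generated.
\end{lemma}

\begin{proof}
If $\Pi$ is empty, then $A=R$. Otherwise the forms $z_1^2+z_2^2$ and $\delta^2$ lie in $A$, and the origin is their only common zero. Hence $R$ is a finite module over the algebra which they generate, and so is its submodule $A$. The field of fractions is $Q$ because $\delta^2R\subseteq A$.
\end{proof}

\subsection{Primitive submodules}
Call a subset of $R$ \emph{primitive} if its elements have no non--constant common factor or, equivalently, have only finitely many common zeros. Writing a rational function in lowest terms, we see that
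\begin{equation}\label{E:Gauss}
q\in Q,\quad S\text{ primitive},\quad qS\subseteq R\quad\Longrightarrow\quad q\in R.
\end{equation}
By Lemma \ref{L:finite}, the map from $\CC^2$ to the set of maximal ideals of $A$ is surjective with finite fibers. So an ideal $J\subseteq A$ is primitive if and only if $A/J$ is finite dimensional, that is, if and only if $J$ lies in no prime of height one. For a non--zero finitely generated $A$--submodule $M\subset Q$, it follows that
$$
M^\dagger:=\bigcap_{\mathsf{ht}(\idp)=1}M_\idp=\bigl\{f\in Q\;\big|\;(M:f)\text{ is primitive}\bigr\}.
$$
Recall that a finitely generated $A$--module $M$ is \emph{Cohen--Macaulay} if $\Ext^i_A(A/\idm,M)=0$ for $i=0,1$ and all maximal ideals $\idm$. The next lemma is standard.

\begin{lemma}\label{L:CM} The following statements hold.
\begin{enumerate}
\item A non--zero finitely generated $A$--submodule $M\subset Q$ is Cohen--Macaulay if and only if $M=M^\dagger$.
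\item A Cohen--Macaulay $A$--module of rank one is isomorphic to exactly one primitive $A$--submodule of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Ext^i_A(A/\idm,Q)=0$ for all $i$, we have $\Hom_A(A/\idm,M)=0$ and $\Ext^1_A(A/\idm,M)\cong\Hom_A(A/\idm,Q/M)$. Thus $M$ is Cohen--Macaulay if and only if $Q/M$ has no non--zero finite dimensional submodule. This means that $M=M^\dagger$.

\smallskip
\noindent
(2) A Cohen--Macaulay module over the domain $A$ is torsion free, because locally its depth is at most $\dim A/\idp$ for each associated prime $\idp$ \cite[Proposition 1.2.13]{BH}. If it has rank one, it embeds in $Q$. Clearing denominators and dividing by the greatest common divisor gives a primitive submodule of $R$. An isomorphism between two such submodules is multiplication by some $q\in Q$. By (\ref{E:Gauss}), both $q$ and $q^{-1}$ lie in $R$. So $q$ is constant, and the two submodules are equal.
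\end{proof}

For $g\in R$ prime to $\delta$ and integers $0\le k_\alpha\le\mu_\alpha$, put
$$
N(\uk,g):=\bigl\{f\in R\;\big|\;\ord_\alpha[f,g]_\alpha\ge2k_\alpha+1\ \text{ for all }\alpha\in\Pi\bigr\}.
$$

\begin{proposition}\label{P:N}
The space $N=N(\uk,g)$ is a primitive Cohen--Macaulay $A$--submodule of $R$, and
\begin{equation}\label{E:min}
\min_{f\in N}\,\ord_\alpha[f,g]_\alpha=2k_\alpha+1\qquad\text{for all }\alpha\in\Pi.
\end{equation}
\end{proposition}

\begin{proof}
For $a\in A$ and $f\in R$, formula (\ref{E:Leibniz}) gives
\begin{equation}\label{E:linear}
[af,g]_\alpha\equiv a\,[f,g]_\alpha \bmod l_\alpha^{2k_\alpha+1}.
\end{equation}
Hence $N$ is an $A$--module, finitely generated by Lemma \ref{L:finite}. It is primitive, since it contains $g$ and $\delta^2$. If $f\in N^\dagger$, then $f\in R$ by (\ref{E:Gauss}). Applying (\ref{E:linear}) for each $\alpha$ to an element $a\in(N:f)$ prime to $l_\alpha$, we get $f\in N$. So $N$ is Cohen--Macaulay. By (\ref{E:deep}) and (\ref{E:test}), the polynomial $t_{\alpha,k_\alpha}g$ lies in $N$ and realizes the value in (\ref{E:min}).
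\end{proof}

\begin{theorem}\label{T:ring}
The algebra $A$ is Cohen--Macaulay. It is Gorenstein away from the image of the origin, and in particular in codimension one.
\end{theorem}

\begin{proof}
The first claim holds because $A=N(\um,1)$. By (\ref{E:inA}), the ring $A[\delta^{-2}]=R[\delta^{-2}]$ is regular, and $A[e_\alpha^{-1}]=A_\alpha[e_\alpha^{-1}]$ is a localization of the hypersurface ring $\CC[u,x,y]/(y^2-x^{2\mu_\alpha+1})$. At any non--zero point of $\CC^2$, either $\delta^2$ or some $e_\alpha$ does not vanish.
\end{proof}

\section{Cohen--Macaulay modules of rank one}\label{S:modules}

\subsection{Polar expansions and interpolation}
The map $T_\alpha$ of (\ref{E:polar}) is an algebra homomorphism which turns $s_\alpha$ into $\eps\mapsto-\eps$. We have $T_\alpha(l_\alpha)=\rho\sin\eps$, and the value of $T_\alpha(f)$ at $\eps=0$ is the restriction of $f$ to the line $l_\alpha=0$. Hence $\ord_\alpha f$ equals the order of $T_\alpha(f)$ in $\eps$. Moreover,
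\begin{equation}\label{E:det}
T_\alpha\bigl([f,g]_\alpha\bigr)=2\eps\,\bigl(T^-_\alpha(f)\,T^+_\alpha(g)-T^+_\alpha(f)\,T^-_\alpha(g)\bigr).
\end{equation}
If $g$ is prime to $\delta$, then $T^+_\alpha(g)$ is a unit of $\CC(\rho)[[\sigma]]$, and (\ref{E:det}) shows that
\begin{equation}\label{E:dictionary}
N(\uk,g)=M(\uk,\gamma),\qquad\text{where }\ \gamma_\alpha=T^-_\alpha(g)/T^+_\alpha(g)\bmod\sigma^{k_\alpha}.
\end{equation}
Consider the algebras
$$
K:=\prod_{\alpha\in\Pi}\CC(\rho)[\sigma]/(\sigma^{\mu_\alpha})\quad\subseteq\quad L:=\prod_{\alpha\in\Pi}\CC(\rho)[\eps]/(\eps^{2\mu_\alpha})=K\oplus\eps K.
$$
Let $K^\diamond$ and $L^\diamond$ be the subalgebras of elements with coefficients in $\CC[\rho]$. Truncating the series $T_\alpha$ gives a homomorphism $T=T^++\eps T^-\colon R\lar L^\diamond$ with kernel $\delta^2R$.

\begin{lemma}\label{L:interpolation}
If $n\ge2\mu$, then every element of $\rho^nL^\diamond$ equals $T(f)$ for some $f\in\bigoplus_{d\ge n}R_d$.
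\end{lemma}

\begin{proof}
The map $T$ sends $R_d$ into the space $\rho^d\prod_\alpha\CC[\eps]/(\eps^{2\mu_\alpha})$ of dimension $2\mu$. For $d\ge2\mu$, the kernel $\delta^2R_{d-2\mu}$ has codimension $(d+1)-(d-2\mu+1)=2\mu$ in $R_d$. So $R_d$ maps onto this space.
\end{proof}

\subsection{The classification}
The following proposition is the main step.

\begin{proposition}\label{P:key}
Every primitive Cohen--Macaulay $A$--submodule $M\subseteq R$ is of the form $N(\uk,g)$.
\end{proposition}

\begin{proof}
The finitely many subspaces $M\cap l_\alpha R$ of $M$ are proper, so some $g\in M$ is prime to $\delta$. For each $\alpha$, choose $w_\alpha\in M$ for which $\ord_\alpha[w_\alpha,g]_\alpha$ is minimal. Since $t_{\alpha,\mu_\alpha}\in A$, we have $t_{\alpha,\mu_\alpha}g\in M$. By (\ref{E:test}), the minimum is therefore of the form $2k_\alpha+1$ with $0\le k_\alpha\le\mu_\alpha$. By construction, $M\subseteq N(\uk,g)$.

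Conversely, let $f\in N(\uk,g)$. Since $M=M^\dagger$, it suffices to show that the ideal $J:=(M:f)$ is primitive. For $m\in M$, both $\delta^2m$ and $\delta^2f$ lie in $A$, and
$$
(\delta^2m)\,f=(\delta^2f)\,m\in M.
$$
Thus $\delta^2M\subseteq J$. As $M$ is primitive, the only possible irreducible common factors of the elements of $J$ are the forms $l_\alpha$.

Fix $\alpha$ and write down Cramer's rule (\ref{E:Cramer}):
$$
[w_\alpha,g]_\alpha\,f=[f,g]_\alpha\,w_\alpha+[w_\alpha,f]_\alpha\,g.
$$
The first two brackets are divisible by $l_\alpha^{2k_\alpha+1}$. So is the third, because $l_\alpha\nmid g$. The three quotients are $s_\alpha$--invariant, hence lie in $A_\alpha$, and the first one is prime to $l_\alpha$. Multiplying the identity by $e_\alpha/l_\alpha^{2k_\alpha+1}$, we obtain
$$
a\,f=b\,w_\alpha+c\,g,\qquad\text{where }\ a,b,c\in e_\alpha A_\alpha\subseteq A\ \text{ and }\ l_\alpha\nmid a.
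$$
Then $a\in J$, so $l_\alpha$ is not a common factor either.
\end{proof}

\begin{theorem}\label{T:main}
For the spaces $M(\uk,\gamma)$ defined by (\ref{E:M}), the following statements hold.
\begin{enumerate}
\item Each $M(\uk,\gamma)$ is a Cohen--Macaulay $A$--module of rank one. It is a primitive submodule of $R$.
\item Every Cohen--Macaulay $A$--module of rank one is isomorphic to some $M(\uk,\gamma)$.
\item Modules with different parameters are not isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lift $\gamma$ to $\tilde\gamma\in K$, and choose $0\ne q\in\CC[\rho]$ with $q\tilde\gamma\in K^\diamond$. By Lemma \ref{L:interpolation}, there is $g\in R$ with $T(g)=\rho^{2\mu}q\cdot(1+\eps\tilde\gamma)$. Its restriction to each line is $\rho^{2\mu}q\ne0$, so $g$ is prime to $\delta$. Then $M(\uk,\gamma)=N(\uk,g)$ by (\ref{E:dictionary}), and Proposition \ref{P:N} applies.

\smallskip
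\noindent
(2) Combine Lemma \ref{L:CM}(2), Proposition \ref{P:key} and (\ref{E:dictionary}).

\smallskip
\noindent
(3) If $M(\uk,\gamma)\cong M(\uk',\gamma')$, then these submodules of $R$ are equal by Lemma \ref{L:CM}(2). Take an element $g$ of this module which is prime to $\delta$. By (\ref{E:M}), both $\gamma_\alpha$ and $\gamma'_\alpha$ are truncations of $T^-_\alpha(g)/T^+_\alpha(g)$. Hence $N(\uk,g)=N(\uk',g)$ by (\ref{E:dictionary}). Now (\ref{E:min}) gives $\uk=\uk'$, and so $\gamma=\gamma'$.
\end{proof}

\subsection{The divisor class group}
A module $M$ is \emph{locally free in codimension one} if $M_\idp$ is free for every prime $\idp$ of height one. The product $M_1\boxtimes M_2$ of two such Cohen--Macaulay modules of rank one is defined as $\bigl((M_1\otimes_AM_2)/\text{torsion}\bigr)^\dagger$. For submodules of $Q$, this is $(M_1M_2)^\dagger$.

Every unit of $L$ is uniquely of the form $c\,(1+\eps\gamma)$ with $c\in K^\times$ and $\gamma\in K$. This identifies the group $L^\times/K^\times$ with the set $K$, equipped with the operation
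$$
\gamma\circ\gamma':=(\gamma+\gamma')(1+\sigma\gamma\gamma')^{-1}.
$$
The neutral element is $0$, and the inverse of $\gamma$ is $-\gamma$. For $\gamma\in K$ put
$$
B(\gamma):=M(\um,\gamma)=\bigl\{f\in R\;\big|\;T(f)\in K\cdot(1+\eps\gamma)\bigr\}.
$$
Then $B(0)=A$. Since $T$ is multiplicative, $B(\gamma)B(\gamma')\subseteq B(\gamma\circ\gamma')$.

\begin{theorem}\label{T:group}
The module $M(\uk,\gamma)$ is locally free in codimension one if and only if $\uk=\um$. Moreover, $B(\gamma)\boxtimes B(\gamma')\cong B(\gamma\circ\gamma')$. Thus the classes of rank one Cohen--Macaulay modules which are locally free in codimension one form a group isomorphic to $(K,\circ)$.
\end{theorem}

\begin{proof}
The product $J_\gamma:=B(\gamma)B(-\gamma)$ is an ideal of $A$. It is primitive, because both factors are. So for $\idp$ of height one, the $A_\idp$--module $B(\gamma)_\idp$ is invertible, hence free. Next,
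\begin{equation}\label{E:sandwich}
J_\gamma\,B(\gamma\circ\gamma')\subseteq B(\gamma)B(\gamma')\subseteq B(\gamma\circ\gamma').
\end{equation}
As $J_\gamma$ is primitive and $B(\gamma\circ\gamma')$ is Cohen--Macaulay, $\bigl(B(\gamma)B(\gamma')\bigr)^\dagger=B(\gamma\circ\gamma')$.

Conversely, let $N=N(\uk,g)$ be locally free in codimension one, and put $t:=t_{\alpha,k_\alpha}$. We have $\ord_\beta[t,1]_\beta\ge2k_\beta+1$ for all $\beta$, with equality for $\beta=\alpha$. So $tN\subseteq N$ by (\ref{E:Leibniz}). Since $N_\idp\cong A_\idp$ for all $\idp$ of height one, we get $t\in A^\dagger=A$. This forces $k_\alpha=\mu_\alpha$.
\end{proof}

\begin{remark}
Formula (\ref{E:M}) does not involve $\um$. Applying Theorems \ref{T:main} and \ref{T:group} to the larger algebra $A(\Pi,\uk)$, we see that $M(\uk,\gamma)$ is a Cohen--Macaulay module over this algebra, and as such is locally free in codimension one.
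\end{remark}

\subsection{The Picard group}
Let $\widehat R:=\CC[[z_1,z_2]]$. Define $\widehat K\subseteq\widehat L$ in the same way as $K\subseteq L$, with $\CC[[\rho]]$ in place of $\CC(\rho)$. The map $T$ extends degree by degree to a homomorphism $\widehat R\lar\widehat L$. A series $f$ is \emph{quasi--invariant} if all its homogeneous components lie in $A$, that is, if $T(f)\in\widehat K$. The rule
$$
T\bigl(\exp(-h)\bigr)\in\widehat K^\times\cdot\bigl(1+\eps\Upsilon(h)\bigr)
$$
defines a group homomorphism $\Upsilon\colon(\widehat R,+)\lar(\widehat K,\circ)\cong\widehat L^\times/\widehat K^\times$. Separating the even and odd parts of the exponential, we find that
\begin{equation}\label{E:tanh}
\eps\Upsilon(h)=-\tanh\bigl(\eps T^-(h)\bigr).
\end{equation}
Put $\Gamma:=\Upsilon^{-1}(K^\diamond)$. As $\eps$ is nilpotent, (\ref{E:tanh}) shows that $R\subseteq\Gamma$. For $h\in\Gamma$ we have
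\begin{equation}\label{E:P}
P(h):=\bigl\{f\in R\;\big|\;\exp(h)f\text{ is quasi--invariant}\bigr\}=B\bigl(\Upsilon(h)\bigr),
\end{equation}
since both spaces are given by the equation $T^-(f)=\Upsilon(h)\,T^+(f)$.

\begin{theorem}\label{T:Pic}
Up to isomorphism, the projective $A$--modules of rank one are the modules $P(h)$ with $h\in\Gamma$. We have $P(h)\cong P(h')$ if and only if $\Upsilon(h)=\Upsilon(h')$, and multiplication induces an isomorphism $P(h)\otimes_AP(h')\lar P(h+h')$. Hence
$$
\Pic(A)\cong\bigl(\mathrm{Im}(\Upsilon)\cap K^\diamond,\circ\bigr).
$$
\end{theorem}

\begin{proof}
A projective module of rank one is Cohen--Macaulay and locally free, so it is isomorphic to an invertible module $B(\gamma)$. The ideal $B(\gamma)R$ of the factorial ring $R$ is then invertible, hence principal. Being primitive, it equals $R$. So for every $p\in\CC^2$ there is $f\in B(\gamma)$ with $f(p)\ne0$. Taking $p=\rho_0(\cos\alpha,\sin\alpha)$, we see that $\gamma_\alpha\equiv T^-_\alpha(f)/T^+_\alpha(f)$ has no pole at $\rho_0$. Thus $\gamma\in K^\diamond$. Taking $p=0$ and writing $f=\exp(-h)$ with $h\in\widehat R$, we get $\gamma=\Upsilon(h)$.

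\smallskip
Conversely, let $\gamma=\Upsilon(h)\in K^\diamond$. We exhibit three elements of $B(\gamma)$ without a common zero.
\begin{itemize}
\item The element $\delta^2$ vanishes only on the lines $l_\alpha=0$.
\item By Lemma \ref{L:interpolation}, there is $g\in B(\gamma)$ with $T(g)=\rho^{2\mu}(1+\eps\gamma)$. On the lines, it vanishes only at the origin.
\item Write $T\bigl(\exp(-h)\bigr)=c\,(1+\eps\gamma)$ with $c\in\widehat K$. Let $f_0\in R$ and $c_0\in K^\diamond$ be the parts of $\exp(-h)$ and $c$ of degree at most $2\mu$, in $z$ and in $\rho$ respectively. Then $c_0(1+\eps\gamma)-T(f_0)$ lies in $\rho^{2\mu+1}L^\diamond$. By Lemma \ref{L:interpolation}, it equals $T(f_1)$ for some $f_1\in R$ with $f_1(0)=0$. The polynomial $f_0+f_1$ lies in $B(\gamma)$ and does not vanish at the origin.
\end{itemize}
The same applies to $-\gamma=\Upsilon(-h)$. So the ideal $J_\gamma=B(\gamma)B(-\gamma)$ has no zeros, and $J_\gamma=A$. Hence $P(h)=B(\gamma)$ is invertible, that is, projective of rank one. Now (\ref{E:sandwich}) gives $P(h)\otimes_AP(h')\cong P(h)P(h')=P(h+h')$. The isomorphism criterion follows from (\ref{E:P}) and Theorem \ref{T:main}(3).
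\end{proof}

\begin{remark}
Inverting the series $\tanh$ in (\ref{E:tanh}), we see that $h\in\Gamma$ if and only if $T^-(h)\in K^\diamond$. This means that almost all homogeneous components of $h$ lie in $A$. Likewise, $\Upsilon(h)=0$ if and only if all of them do. So $h\mapsto P(h)$ induces an isomorphism of groups $R/A\cong\Pic(A)$. The existence of such an isomorphism is an instance of general results of Dayton \cite{Dayton} and of Roberts and Singh \cite{RS}.
\end{remark}

\section{Spectral module of a planar Calogero--Moser system}\label{S:spectral}

\subsection{The Baker--Akhiezer function}
In this section, $(\Pi,\um)$ is a \emph{Baker--Akhiezer} arrangement. This means that for all $\alpha\in\Pi$ and $1\le j\le\mu_\alpha$,
$$
\sum_{\beta\ne\alpha}\mu_\beta\cot^{2j-1}(\alpha-\beta)=0
\qquad\text{and}\qquad
\sum_{\beta\ne\alpha}\mu_\beta(\mu_\beta+1)\frac{\cos^{2j-1}(\alpha-\beta)}{\sin^{2j+1}(\alpha-\beta)}=0.
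$$
Put $O:=\CC[x_1,x_2,\delta(x)^{-1}]$ and $x\cdot z:=x_1z_1+x_2z_2$. We use the following two facts from \cite{CV,VSC,CFV}; see \cite[Section 1]{FJ} for a summary. That the coefficients lie in $O$ is visible from Berest's formulas \cite[Theorems 1.3 and 3.1]{CFV}.
\begin{itemize}
\item There is a function, quasi--invariant in $z$, of the form
$$
\Phi(x,z)=\Bigl(\delta(z)+\sum_{i+j<\mu}c_{ij}(x)\,z_1^iz_2^j\Bigr)\exp(x\cdot z),\qquad c_{ij}\in O.
$$
\item There is an injective algebra homomorphism $\Xi\colon A\lar O[\partial_1,\partial_2]$, where $\partial_i=\partial/\partial x_i$, such that $\Xi(a)\Phi=a(z)\Phi$ for all $a\in A$. It sends $z_1^2+z_2^2$ to the Calogero--Moser operator $\partial_1^2+\partial_2^2-\sum_\alpha\mu_\alpha(\mu_\alpha+1)\,l_\alpha(x)^{-2}$.
\end{itemize}
Fix $\xi\in\CC^2$ with $\delta(\xi)\ne0$. Replacing $x$ by $x-\xi$ turns $\Xi$ into an embedding $\Xi_\xi$ of $A$ into $\gD:=\CC[[x_1,x_2]][\partial_1,\partial_2]$. The \emph{spectral module} is
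$$
F:=\gD/(x_1,x_2)\gD\cong\CC[\partial_1,\partial_2],
$$
on which $a\in A$ acts by right multiplication by $\Xi_\xi(a)$.

\subsection{Identification of the spectral module}
Put $\Psi(x,z):=\exp(\xi\cdot z)\,\Phi(x-\xi,z)$. As in \cite{BZ}, we embed $F$ in $R$ by means of $\Psi$ and compare leading forms. The point is to show that the leading forms of $P(-\xi\cdot z)$ are divisible by $\delta$. In \cite{BZ} this is done by an induction involving determinants of binomial coefficients. Here it follows from Cramer's rule.

\begin{theorem}\label{T:spectral}
The map $\lambda\colon D\mapsto(D\Psi)\big|_{x=0}$ induces an isomorphism of $A$--modules $F\lar P(-\xi\cdot z)$. In particular, $F$ is projective of rank one.
\end{theorem}

\begin{proof}
Put $P:=P(-\xi\cdot z)$. This module is projective of rank one by Theorem \ref{T:Pic}, since $R\subseteq\Gamma$. For $0\ne f\in R$, let $\bar f$ denote its homogeneous component of top degree.

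The map $\lambda$ takes values in $R$ and vanishes on $(x_1,x_2)\gD$. It is $A$--linear, because $\Xi_\xi(a)\Psi=a(z)\Psi$. For $0\ne q\in R$, the shape of $\Phi$ shows that
\begin{equation}\label{E:leading}
\overline{\lambda\bigl(q(\partial)\bigr)}=\bar q\,\delta.
\end{equation}
So $\lambda$ is injective on $F$. Quasi--invariance in $z$ is preserved by differentiation in $x$, and $\exp(-\xi\cdot z)\,\lambda\bigl(q(\partial)\bigr)=\bigl(q(\partial)\Phi\bigr)(-\xi,z)$. Hence $\lambda(F)\subseteq P$.

Let $0\ne f\in P$ and $\alpha\in\Pi$. For any non--zero $w\in P$, formulas (\ref{E:P}) and (\ref{E:det}) show that $l_\alpha^{2\mu_\alpha+1}$ divides $[f,w]_\alpha$. It then also divides $[\bar f,\bar w]_\alpha$, which is the homogeneous component of degree $\deg f+\deg w$. By (\ref{E:leading}), both $\delta$ and $l_\alpha\delta$ occur as $\bar w$. Now apply (\ref{E:Cramer}):
$$
[l_\alpha\delta,\delta]_\alpha\,\bar f=[\bar f,\delta]_\alpha\,l_\alpha\delta+[l_\alpha\delta,\bar f]_\alpha\,\delta.
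$$
The right--hand side has order at least $3\mu_\alpha+1$, whereas $[l_\alpha\delta,\delta]_\alpha=2\,l_\alpha\delta\,s_\alpha(\delta)$ has order exactly $2\mu_\alpha+1$. Thus $\ord_\alpha\bar f\ge\mu_\alpha$ for every $\alpha$, and $\delta$ divides $\bar f$. By (\ref{E:leading}), we can lower the degree of $f$ by subtracting an element of $\lambda(F)$. Induction on the degree gives $P=\lambda(F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BEG} Yu.~Berest, P.~Etingof, V.~Ginzburg, \emph{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. \textbf{118} (2003), 279--337.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics \textbf{39}, Cambridge University Press, 1993.

\bibitem{BD} I.~Burban, Yu.~Drozd, \emph{Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems}, Mem. Amer. Math. Soc. \textbf{248} (2017), no.~1178.

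\bibitem{BZ} I.~Burban, A.~Zheglov, \emph{Cohen--Macaulay modules over the algebra of planar quasi--invariants and Calogero--Moser systems}, Proc. London Math. Soc. \textbf{121} (2020), 1033--1082; arXiv:1703.01762. Statement numbers refer to the arXiv text.

\bibitem{CFV} O.~Chalykh, M.~Feigin, A.~Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566; arXiv:math-ph/9903019.

\bibitem{CV} O.~Chalykh, A.~Veselov, \emph{Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. \textbf{126} (1990), 597--611.

\bibitem{Dayton} B.~Dayton, \emph{The Picard group of a reduced $G$-algebra}, J. Pure Appl. Algebra \textbf{59} (1989), 237--253.

\bibitem{EG} P.~Etingof, V.~Ginzburg, \emph{On $m$-quasi-invariants of a Coxeter group}, Mosc. Math. J. \textbf{2} (2002), 555--566.

\bibitem{FJ} M.~Feigin, D.~Johnston, \emph{A class of Baker--Akhiezer arrangements}, Comm. Math. Phys. \textbf{328} (2014), 1117--1157; arXiv:1212.3597.

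\bibitem{FV} M.~Feigin, A.~Veselov, \emph{Quasi-invariants of Coxeter groups and $m$-harmonic polynomials}, Int. Math. Res. Not. (2002), no.~10, 521--545.

\bibitem{HP} R.~Hartshorne, C.~Polini, \emph{Divisor class groups of singular surfaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6357--6385; arXiv:1301.3222.

\bibitem{Johnston} D.~Johnston, \emph{Quasi-invariants of hyperplane arrangements}, PhD thesis, University of Glasgow, 2012.

\bibitem{RS} L.~Roberts, B.~Singh, \emph{Subintegrality, invertible modules and the Picard group}, Compositio Math. \textbf{85} (1993), 249--279.

\bibitem{VSC} A.~Veselov, K.~Styrkas, O.~Chalykh, \emph{Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Theoret. and Math. Phys. \textbf{94} (1993), 182--197.

\end{thebibliography}

\end{document}
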